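\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*\R{\mathbb{R}}
\newcommand*\N{\mathbb{N}}
\newcommand*\al{\alpha}
\newcommand*\vp{\varphi}
\newcommand*\ve{\varepsilon}
\newcommand*\one{\mathbf{1}}
\newcommand*\wcr{[w]_{\mathrm{cr}}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Weights in Hardy's inequality]
{All weights in Hardy's inequality for Laguerre expansions of Hermite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-negative weights $w$ for which
$\sum_{n}w_n|\langle f,\vp_n^\al\rangle|^q\lesssim\|f\|_{H^p}^q$, where $\vp_n^\al$ are the Laguerre functions of Hermite type, are characterized by an explicit condition. This is done in every dimension $d$, for all $\al\in(-1,\infty)^d$, $0<p\le1$ and $p\le q<\infty$. The case $p=q=1$ is an analogue of Fefferman's multiplier theorem and contains Hardy's inequality with the exponent $3d/4$. We also obtain the corresponding characterization for Hermite expansions.
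\end{abstract}

\maketitle

\section{Introduction}

By Hardy's inequality, the Fourier coefficients of a function from the Hardy space $H^1$ on the circle are summable with the weight $(|k|+1)^{-1}$. C.~Fefferman found all weights with this property: for $w_k\ge0$ one has $\sum_{k\ge1}w_k|\hat f(k)|\lesssim\|f\|_{H^1}$ if and only if
\begin{equation}\label{Fefferman}
\sup_{N\ge1}\ \sum_{j=1}^\infty\Big(\sum_{jN\le k<(j+1)N}w_k\Big)^2<\infty .
\end{equation}
A proof, and a version for the Fourier transform on $\R^d$, were given by Sledd and Stegenga \cite{SS}. For multipliers from $H^p$, $p<1$, into $\ell^q$ see Duren and Shields \cite{DS}.

The study of Hardy's inequality for Hermite and Laguerre expansions was started by Kanjin \cite{Kanjin}. For Hermite functions the exponent $3d/4$ was reached by Radha and Thangavelu \cite{RT} when $d\ge2$, and by Li, Yu and Shi \cite{LYS} when $d=1$; see also \cite{CX}. For the Laguerre functions of Hermite type Plewa \cite[Theorem 4.2]{P1} proved that
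\begin{equation}\label{Plewa}
\sum_{n\in\N^d}\frac{|\langle f,\vp_n^\al\rangle|}{(|n|+1)^{3d/4}}\lesssim\|f\|_{H^1(\R^d_+)}
\end{equation}
if $\al\in(\{-1/2\}\cup[1/2,\infty))^d$. In \cite{P2} he extended this to $\al\in[-1/2,\infty)^d$ and showed that the exponent cannot be lowered. In \cite{P3} he considered the inequality
\begin{equation}\label{main_ineq}
\sum_{n\in\N^d}w_n|\langle f,\vp_n^\al\rangle|^q\le C\|f\|^q_{H^p(\R^d_+)}
\end{equation}
with $w_n=(|n|+1)^{-E}$, $0<p\le1$, $p\le q\le2$, and $\al$ in a range depending on $p$, and found the sharp exponent $E=d+dq(2-3p)/(4p)$.

For general weights we know only of sufficient conditions. Li and Shi \cite{LS} gave such conditions, in terms of dyadic sums, for one-dimensional generalized Hermite expansions when $p=1$, $q\ge2$ or $p<1\le q$. For the standard Laguerre functions see \cite{SL1}, and for Jacobi expansions see \cite{SL2}.

In this paper we find all weights for which \eqref{main_ineq} holds. Theorem \ref{main_thm} gives the best constant $C$, up to factors independent of $w$, for all $d\ge1$, $\al\in(-1,\infty)^d$, $0<p\le1$ and $p\le q<\infty$. (The range $q<p$ is not considered.) For $d=p=q=1$ and $\al\ge-1/2$ the necessary and sufficient condition reads
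\begin{equation}\label{intro_cond}
\sup_{m\in\N}\ \sup_{N\ge(m+1)^{1/3}}\ \frac1{\sqrt N}\sum_{j=1}^\infty\frac1j\Big(\sum_{j^2N\le k-m<(j+1)^2N}w_k\Big)^2<\infty .
\end{equation}
Its form has a simple explanation. Near the point $2\sqrt m$ the function $\vp_k^\al$, $k>m$, oscillates with frequency about $2\sqrt{k-m}$ and amplitude about $(k-m)^{-1/4}$. Thus \eqref{intro_cond} is \eqref{Fefferman} for the local frequencies, required at every point and down to the scale of the turning point. The supremum over $m$ cannot be omitted.

In Section \ref{S5} we apply the theorem to particular weights. For instance, \eqref{Plewa} bounds the sum over $t$ of the averages of $k^{1-3d/4}\sum_{|n|=k}|\langle f,\vp_n^\al\rangle|$ over $2^t\le k<2^{t+1}$. We show that for $d\ge2$ the averages may be replaced by maxima. This is a counterpart of Oberlin's theorem \cite{Oberlin} on the Fourier transform.

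The proofs in \cite{P1,P2,P3} rest on $L^2$ estimates of the kernel $\sum_nr^{|n|}\vp_n^\al(x)\vp_n^\al(y)$. We work instead with individual functions and their differential equation. From \cite{SS} we take the idea of estimating, for an atom, the $\ell^2$ norm of the maxima of its coefficients over blocks. Dropping the cancellation of atoms at a variable critical radius is a device from the theory of Hardy spaces for Schr\"odinger operators, see \cite{Dz}. The radius for the harmonic oscillator there is $(1+|x|)^{-1}$, whereas our problem requires $(1+|x|)^{-1/3}$.

\subsection*{Notation}
We write $\N=\{0,1,\ldots\}$, $\R^d_+=(0,\infty)^d$ and $t_+=\max(t,0)$. For $n,m\in\N^d$ we put $|n|=n_1+\ldots+n_d$, and $n\ge m$ means that $n_i\ge m_i$ for all $i$. For vectors and multi-indices $\|x\|=\max_i|x_i|$, and $Q(x,r)=x+[-r,r]^d$. A weight is any sequence $w\colon\N^d\to[0,\infty)$. Unless stated otherwise, the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d,\al,p,q$.

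\section{Preliminaries}

We fix $0<p\le1$ and $p\le q<\infty$, and put
$$\beta=d\Big(\frac1p-1\Big),\qquad M=\lfloor\beta\rfloor,\qquad\theta=\frac{\beta q}2,\qquad
s=\begin{cases}2/(2-q),&q<2,\\ \infty,&q\ge2.\end{cases}$$

For $\al>-1$ let $\kappa=\al+1/2$. The one-dimensional \emph{Laguerre functions of Hermite type} are
$$\vp_k^\al(u)=u^\kappa F_k(u),\qquad F_k(u)=\Big(\frac{2\Gamma(k+1)}{\Gamma(k+\al+1)}\Big)^{1/2}L_k^\al(u^2)e^{-u^2/2},\qquad u>0 .$$
They are orthonormal in $L^2(\R_+)$. The function $F_k$ is even and entire, and $F_k(0)\simeq(k+1)^{\al/2}$ because $L_k^\al(0)=\binom{k+\al}{k}$. Moreover,
\begin{equation}\label{ODE}
(\vp_k^\al)''=(V-\nu_k)\vp_k^\al,\qquad V(u)=u^2+\frac{\al^2-1/4}{u^2},\qquad\nu_k=4k+2\al+2 .
\end{equation}
For $\al\ge-1/2$ the classical estimates of \cite[p.~699]{AW} and \cite[p.~435]{Muck} (see also \cite[Section 2]{P1}) give
\begin{equation}\label{pointwise}
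|\vp_k^\al(u)|\lesssim\big(|\nu_k-u^2|+\nu_k^{1/3}\big)^{-1/4},\qquad u>0,\ k\in\N .
\end{equation}
We extend $\vp_k^\al$ to $\R$ as $u^\kappa F_k(u)$ if $\kappa\in\N$, and as $|u|^\kappa F_k(u)$ otherwise. The extension is even or odd, and its parity does not depend on $k$. For $\al\in(-1,\infty)^d$ we set $\vp_n^\al(x)=\prod_i\vp_{n_i}^{\al_i}(x_i)$ and $\kappa_i=\al_i+1/2$. The superscript $\al$ will usually be dropped.

We call $\al$ \emph{admissible} if for every $i$ either $\kappa_i\in\N$ or $\kappa_i\ge\beta$. An index $i$ is \emph{critical} if $\kappa_i=\beta\notin\N$. For $p=1$ admissibility means that $\al\in[-1/2,\infty)^d$, and no index is critical.

An \emph{atom} is a function $a$ supported in a cube $Q(x,r)$, such that $\|a\|_{L^2}\le r^{d/2-d/p}$ and all moments of $a$ of order at most $M$ vanish. We use the following standard facts about the real Hardy space $H^p(\R^d)$, see \cite[Chapter III]{GR} or \cite[Chapter III]{Stein}. Atoms form a bounded subset of $H^p(\R^d)$. Every $f\in H^p(\R^d)$ is the sum of a series, convergent in $H^p(\R^d)$,
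\begin{equation}\label{atomic}
f=\sum_i\lambda_ia_i,\qquad a_i\text{ atoms},\qquad\sum_i|\lambda_i|^p\lesssim\|f\|^p_{H^p(\R^d)} .
\end{equation}
Finally, if $g$ is bounded and, in the case $p<1$, belongs to the Lipschitz space of order $\beta$, then $a\mapsto\int ag$ extends from atoms to a continuous linear functional $f\mapsto\langle f,g\rangle$ on $H^p(\R^d)$. This applies to $g=\vp_n^\al$ when $\al$ is admissible.

By $H^p(\R^d_+)$ we mean the subspace of $H^p(\R^d)$ formed by the elements supported in $[0,\infty)^d$. For $p=1$ this is the space used in \cite{P1}. Our upper bounds will hold on all of $H^p(\R^d)$, and our lower bounds will use only atoms whose cubes lie in $[0,\infty)^d$.

We now introduce the condition on weights. For $m,j\in\N^d$, $n\ge m$ and real $N\ge1$ let
\begin{gather*}
\mu(m)=(\|m\|+1)^{1/3},\qquad A(n,m)=\prod_{i=1}^d\big(n_i-m_i+(m_i+1)^{1/3}\big)^{-1/4},\\
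\Delta_j(m,N)=\big\{n\in\N^d\colon j_i^2N\le n_i-m_i<(j_i+1)^2N,\ i=1,\ldots,d\big\}.
\end{gather*}
The same symbols with scalar arguments refer to $d=1$. Given a weight $w$ we put
$$W_j(m,N)=\sum_{n\in\Delta_j(m,N)}w_nA(n,m)^q$$
and define
\begin{align}
[w]&=w_0+\sup_{m\in\N^d}\ \sup_{N\ge\mu(m)}N^\theta\,\big\|\big(W_j(m,N)\big)_{j\ne0}\big\|_{\ell^s},\label{def_w}\\
\wcr&=\sum_{i\text{ critical}}\ \sup_{m\in\N^d,\ m_i=0}\ \sum_{n\ge m}w_nA(n,m)^q(n_i+1)^\theta .\label{def_wcr}
\end{align}
Note that $[w]$ does not depend on $\al$, and that $\wcr=0$ if no index is critical. We shall also use the sums
$$S(m,N)=\sum_{n\ge m,\ N\le\|n-m\|<4N}w_nA(n,m)^q .$$
They satisfy
\begin{equation}\label{shells}
S(m,4^tN)=\sum_{2^t\le\|j\|<2^{t+1}}W_j(m,N),\qquad t\in\N .
\end{equation}
In particular, $S(m,N)\lesssim[w]N^{-\theta}$ for $N\ge\mu(m)$.

\section{One-dimensional estimates}

In this section $\al\ge-1/2$ is a number, $k,m,j\in\N$, and $\mu=\mu(m)=(m+1)^{1/3}$. We work on the intervals
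\begin{align*}
I_m&=\big[2\sqrt m-8\mu^{-1/2},\,2\sqrt{m+1}+8\mu^{-1/2}\big],\\
J_m&=\big[2\sqrt{m+1},\,2\sqrt{m+1}+\mu^{-1/2}\big].
\end{align*}
Observe that
\begin{equation}\label{Im}
|u|\le10\mu^{3/2},\qquad|u^2-4m|\le100\mu,\qquad u\in I_m .
\end{equation}
We put
$$\sigma(k,m)=\big((k-m)_++\mu\big)^{1/2},\qquad B(k,m)=\sigma(k,m)^{-1/2}e^{-(m-k)_+/\mu}.$$
Thus $B(k,m)=A(k,m)$ for $k\ge m$.

\begin{lm}\label{lm_size}
For all $k,m\in\N$ and $u\in I_m$,
$$|\vp_k(u)|\lesssim(|k-m|+\mu)^{-1/4}e^{-2(m-k)_+/\mu}\le B(k,m).$$
\end{lm}

\begin{proof}
Let $D\ge1$ and $u_D=(\nu_k+D)^{1/2}$. On $[u_D,\infty)$ we have $V-\nu_k\ge D/4$. Hence both functions $z(u)=|\vp_k(u_D)|e^{-\sqrt D(u-u_D)/2}\pm\vp_k(u)$ satisfy $z''\le(V-\nu_k)z$ there. They are non-negative at $u_D$, tend to $0$ at infinity, and cannot have a negative interior minimum. So they are non-negative, and by \eqref{pointwise}
\begin{equation}\label{decay}
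|\vp_k(u)|\lesssim\big(D+\nu_k^{1/3}\big)^{-1/4}e^{-\sqrt D(u-u_D)/2},\qquad u\ge u_D .
\end{equation}

Now let $u\in I_m$ and let $K$ be a large constant. If $|k-m|<K\mu$, then $\nu_k^{1/3}\simeq\mu$ and \eqref{pointwise} gives the claim. If $|k-m|\ge K\mu$, then $|\nu_k-u^2|\ge3|k-m|$ by \eqref{Im}, so \eqref{pointwise} gives the claim for $k>m$. In the remaining case take $D=m-k\ge K\mu$. Then $u^2-u_D^2\ge2D$, whence $|u|-u_D\ge D/(10\mu^{3/2})$. The exponential in \eqref{decay}, taken at $|u|$, is therefore at most $\exp(-(D/\mu)^{3/2}/20)\le e^{-2D/\mu}$.
\end{proof}

\begin{lm}\label{lm_Taylor}
Assume that $\kappa\in\N$ or $\kappa>M$. Let $u\ge0$, $m=\lfloor u^2/4\rfloor$, $k\in\N$ and $\sigma=\sigma(k,m)$. Put $\gamma=\min(\kappa,M+1)$ if $\kappa\notin\N$ and $m=0$, and $\gamma=M+1$ otherwise. Then there is a polynomial $P$ of degree at most $M$, with coefficients $O(1)$, such that
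$$\vp_k(u+t)=B(k,m)\big(P(\sigma t)+O(|\sigma t|^\gamma)\big),\qquad|t|\le\mu^{-1/2}.$$
\end{lm}

\begin{proof}
Let $\tau=(|k-m|+\mu)^{1/2}$ and $B'=\tau^{-1/2}e^{-2(m-k)_+/\mu}$. Since $\tau\ge\sigma$ and $B'(\tau/\sigma)^{M+1}\lesssim B(k,m)$, it suffices to prove the claim with $\tau$ and $B'$ in place of $\sigma$ and $B(k,m)$. We may also assume that $|\tau t|\le1$. Indeed, for the other $t$ the claim follows from Lemma \ref{lm_size}, because $\gamma>M$.

Put $\psi(v)=\vp_k(v/\tau)$ and $v_0=\tau u$. Then
$$\psi''=\big(G(v)+(\al^2-1/4)v^{-2}\big)\psi,\qquad G(v)=\tau^{-4}v^2-\tau^{-2}\nu_k .$$
For $|v-v_0|\le3$ we have $v/\tau\in I_m$. Hence $|\psi|\lesssim B'$ there, and $G$, $G'$, $G''$ are $O(1)$ by \eqref{Im}.

Suppose that $v_0\ge2$. On $[v_0-1,v_0+1]$ the equation gives $|\psi''|\lesssim B'$, and so $|\psi'|\lesssim B'$. Differentiating the equation we see that each derivative of $\psi$ is $O(B')$ there. Taylor's formula gives the claim, as $\gamma\le M+1$.

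Suppose that $v_0<2$. Then $m=0$ and $\tau^2=k+1$. For $v>0$ we have $\psi(v)=v^\kappa F(v)$, where $F(v)=\sum_{i\ge0}c_iv^{2i}$ and, by the equation,
$$4(i+1)(i+\al+1)c_{i+1}=\tau^{-4}c_{i-1}-\tau^{-2}\nu_kc_i,\qquad c_{-1}=0 .$$
By induction $|c_i|\le C^i|c_0|/i!$ with $C=C(\al)$. Thus $|F(v_1)|\ge|c_0|/2$ for some $v_1=v_1(\al)\in(0,1)$, which gives $|c_0|\lesssim B'$. Consequently each derivative of $F$ is $O(B')$ on $[-3,3]$. On this interval $\psi=v^\kappa F$ if $\kappa\in\N$, and $\psi=|v|^\kappa F$ otherwise. In both cases $\psi,\ldots,\psi^{(M)}$ are $O(B')$, and $\psi^{(M)}$ is H\"older continuous of order $\gamma-M$ with constant $O(B')$. We conclude again by Taylor's formula.
\end{proof}

The next lemma says that functions from distant blocks are locally almost orthogonal.

\begin{lm}\label{lm_orth}
Let $u\ge0$, $m=\lfloor u^2/4\rfloor$, $N\ge\mu$ and $r=N^{-1/2}$. There is a function $\chi$ with $\one_{[u-r,u+r]}\le\chi\le\one_{[u-8r,u+8r]}$ such that
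$$\Big|\int_\R\chi\vp_k\vp_l\Big|\lesssim\frac{rA(k,m)A(l,m)}{(1+|j-j'|)^2},\qquad k\in\Delta_j(m,N),\ l\in\Delta_{j'}(m,N).$$
\end{lm}

\begin{proof}
If $u\ge3r$, take a smooth $\chi$ equal to $1$ on $[u-r,u+r]$ and supported in $[u-2r,u+2r]$. If $u<3r$, take a smooth even $\chi$ equal to $1$ on $[-4r,4r]$ and supported in $[-5r,5r]$. We may assume that $0\le\chi\le1$ and $|\chi^{(i)}|\lesssim N^{i/2}$ for $i\le4$. In both cases $\chi$ is supported in $I_m$ and constant on $[0,r]$. Since $\vp_k\vp_l$ is even, it suffices to estimate the integral over $\R_+$. By Lemma \ref{lm_size} and symmetry we may assume that $j\ge j'+2$.

Put $P=\vp_k\vp_l$, $Y=\vp_k\vp_l'-\vp_k'\vp_l$, $D=\nu_k-\nu_l$ and $U=\nu_k+\nu_l-2V$. By \eqref{ODE},
$$Y'=DP,\qquad P''=-UP+2\vp_k'\vp_l',\qquad(2\vp_k'\vp_l')'=-UP'-DY .$$
Hence $-DY=P'''+(UP)'+UP'$. Also $Y(v)=v^{2\kappa}(F_kF_l'-F_k'F_l)(v)\to0$ as $v\to0^+$. Integrating by parts we get
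$$D^2\int_0^\infty\chi P=-\int_0^\infty\chi'DY=-\int_0^\infty\big(\chi^{(4)}+2U\chi''+U'\chi'\big)P .$$
The last integral involves only points $v\in I_m$ with $v\ge r$. At such points \eqref{Im} gives $|U|\lesssim(1+j+j')^2N$ and $|U'|\lesssim N^{3/2}$. By Lemma \ref{lm_size} the integral is thus $O\big((1+j+j')^2N^2\,rA(k,m)A(l,m)\big)$. It remains to note that
\[D=4(k-l)\ge4\big(j^2-(j'+1)^2\big)N\ge2(j-j')(1+j+j')N .\qedhere\]
\end{proof}

We turn to lower bounds.

\begin{lm}\label{lm_lower}
There is $c=c(\al)>0$ such that
$$\big|\{u\in J_m\colon|\vp_k(u)|\ge cA(k,m)\}\big|\ge c|J_m|,\qquad k\ge m .$$
\end{lm}

\begin{proof}
We begin with the Liouville--Green transformation. Let $k$ be large, $\nu=\nu_k$ and $b=(\nu-\nu^{1/3})^{1/2}$. On $[1,b]$ put
$$\Omega=(\nu-u^2)^{1/2},\qquad\eta=\Omega^{-1/2},\qquad y=\vp_k/\eta,\qquad z=\eta\vp_k'-\eta'\vp_k .$$
By \eqref{ODE} we have $y'=\Omega z$ and $z'=(e-\Omega)y$, where $e=(\al^2-1/4)u^{-2}\Omega^{-1}-\eta\eta''$. Since $|e|\lesssim u^{-2}+\nu\Omega^{-5}$, we have $\int_1^b|e|\lesssim1$. The function $\mathcal E=y^2+z^2$ satisfies $|\mathcal E'|\le|e|\mathcal E$, so $\mathcal E\simeq\mathcal E(1)$ on $[1,b]$. By \eqref{pointwise}, and \eqref{decay} with $D=1$, the integral of $\vp_k^2$ over $\R_+\setminus[1,b]$ is $O(\nu^{-1/6})$. Hence, for $k\ge k_0(\al)$,
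$$\frac12\le\int_1^b\vp_k^2\lesssim\mathcal E(1)\int_1^b\Omega^{-1}\le\frac\pi2\,\mathcal E(1).$$
Moreover $|\eta'|\le\Omega^{1/2}$, because $u\le\Omega^3$. Therefore
\begin{equation}\label{energy}
|\vp_k|+\Omega^{-1}|\vp_k'|\gtrsim\Omega^{-1/2}\quad\text{on }[1,b],\qquad k\ge k_0 .
\end{equation}

Let $k\ge m$ and $\sigma=\sigma(k,m)$, so that $A(k,m)=\sigma^{-1/2}$. We claim that
\begin{equation}\label{energy2}
|\vp_k(u)|+\sigma^{-1}|\vp_k'(u)|\gtrsim\sigma^{-1/2},\qquad u\in J_m .
\end{equation}
For the finitely many pairs $m\le k<k_0$ this holds because $\vp_k$ and $\vp_k'$ have no common zero in $\R_+$. Let $k\ge k_0$. If $u\le b$, then $\Omega(u)^2=4(k-m)+O(\mu)$ and $\Omega(u)^2\ge\nu^{1/3}\ge\mu$. So $\Omega(u)\simeq\sigma$ and \eqref{energy} applies. If $u>b$, then $\nu-\nu^{1/3}<4m+100\mu$. This forces $\nu^{1/3}\simeq\mu$ and $k-m\lesssim\mu$. Thus $\sigma\simeq\Omega(b)\simeq\mu^{1/2}$, $u-b\lesssim\mu^{-1/2}$, and $|V-\nu|\lesssim\mu$ on $[b,u]$. By Gronwall's inequality the values of $\vp_k^2+\mu^{-1}(\vp_k')^2$ at $u$ and at $b$ are comparable, and \eqref{energy2} follows from \eqref{energy} at $b$.

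On $J_m$ we have $|\vp_k|\lesssim\sigma^{-1/2}$ and, by \eqref{ODE}, $|\vp_k''|\lesssim\sigma^{3/2}$. Given $\ve\in(0,1)$, divide $J_m$ into intervals of lengths between $\ve/(2\sigma)$ and $\ve/\sigma$. On each of them $\vp_k$ differs by $O(\ve^2\sigma^{-1/2})$ from its linear Taylor polynomial at the left endpoint. By \eqref{energy2} the mean of the modulus of that polynomial is $\gtrsim\ve\sigma^{-1/2}$. Fixing a small $\ve$ we get $\int_{J_m}|\vp_k|\gtrsim\sigma^{-1/2}|J_m|$. Together with the upper bound for $|\vp_k|$ this proves the lemma.
\end{proof}

\begin{lm}\label{lm_test}
Let $\delta>0$ be sufficiently small, depending only on $\al$ and $M$. Let $N\ge\mu$ and $r=\delta N^{-1/2}$. There are functions $g_j$, $j\in\N$, supported in $[-r,r]$, such that $|g_j|\lesssim1$, the moments of $g_j$ of order at most $M$ vanish if $j\ge1/\delta$, and
$$\frac1{|J_m|}\int_{J_m}\Big|\int g_j(t)\vp_k(u+t)\,dt\Big|^qdu\gtrsim r^qA(k,m)^q,\qquad k\in\Delta_j(m,N).$$
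\end{lm}

\begin{proof}
For $0\le\tau<2$ let $\Phi_\tau(t)=\cos\tau t$ on $[-1,1]$. For $\tau\ge2$ let $\Phi_\tau$ be the component of $\cos\tau t$ orthogonal in $L^2(-1,1)$ to the polynomials of degree at most $M$. These functions are even and uniformly bounded. Their $L^2$ norms are bounded below, by continuity in $\tau$ and the Riemann--Lebesgue lemma. Put $\omega=2j\sqrt N$ and
$$g_j(t)=\|\Phi_{\omega r}\|_{L^2}^{-2}\,\Phi_{\omega r}(t/r)\one_{[-r,r]}(t).$$
Then $g_j$ is even, $|g_j|\lesssim1$, and $\int g_j(t)\cos\omega t\,dt=r$. The moment condition holds since $\omega r=2j\delta$.

Let $u\in J_m$, $|t|\le r$ and $k\in\Delta_j(m,N)$. By \eqref{ODE} and variation of constants,
$$\vp_k(u+t)=\vp_k(u)\cos\omega t+\vp_k'(u)\frac{\sin\omega t}\omega+\int_0^t\frac{\sin\omega(t-v)}\omega\big((V-\nu_k+\omega^2)\vp_k\big)(u+v)\,dv,$$
where $\omega^{-1}\sin\omega t$ means $t$ if $\omega=0$. In the integral $u+v\in I_m\cap[1,\infty)$, so $|V-\nu_k+\omega^2|\lesssim(j+1)N$, while the fraction is at most $((j+1)\sqrt N)^{-1}$ in modulus. Hence the integral is $O(\delta A(k,m))$. The second term is odd in $t$, and so
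$$\int g_j(t)\vp_k(u+t)\,dt=r\big(\vp_k(u)+O(\delta A(k,m))\big),$$
with a constant independent of $\delta$. Now apply Lemma \ref{lm_lower}.
\end{proof}

\section{Main results}

We return to $d$ dimensions. First we show that in \eqref{def_w} the blocks with small $j$ are controlled by the others. For an integer $K\ge1$ put
$$[w]_K=\sup_{m\in\N^d}\ \sup_{N\ge\mu(m)}N^\theta\,\big\|\big(W_j(m,N)\big)_{\|j\|\ge K}\big\|_{\ell^s}.$$

\begin{lm}\label{lm_blocks}
\textup{(a)} For every $K$ there is $R$ such that $[w]\lesssim[w]_K+\sum_{\|n\|\le R}w_n$, with a constant depending also on $K$.

\textup{(b)} Let $\gamma>\beta$. For $m\in\N^d$ and $N\ge\mu(m)$ we have, with a constant depending also on $\gamma$,
$$\sum_{n\in\Delta_0(m,N)}w_nA(n,m)^q\big(\|n-m\|+\mu(m)\big)^{\gamma q/2}\lesssim[w]N^{\gamma q/2-\theta}.$$
\end{lm}

\begin{proof}
Write $\mu=\mu(m)$ and $X=[w]_K+\sum_{\|n\|\le R}w_n$. We claim that for a suitable $R$
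\begin{equation}\label{W0}
W_0(m,K^4\mu)\lesssim X\mu^{-\theta}.
\end{equation}
Assume, as we may, that $m_1=\|m\|$. If $m_1<\lceil K^2\mu\rceil$, then $\mu\simeq1$ and all $n\in\Delta_0(m,K^4\mu)$ satisfy $\|n\|\le R$ for some $R=R(K)$, so \eqref{W0} holds. Otherwise let $m'=(m_1-\lceil K^2\mu\rceil,m_2,\ldots,m_d)$, and note that $\mu(m')\le\mu$. Every $n\in\Delta_0(m,K^4\mu)$ lies in a block $\Delta_j(m',\mu)$ with $K\le\|j\|\le2K^2$. Also $A(n,m)\lesssim A(n,m')$, since $A(n_1,m_1)\le\mu^{-1/4}\lesssim A(n_1,m_1')$. This proves \eqref{W0}.

Let $N\ge\mu$. The union of the blocks $\Delta_j(m,N)$ with $1\le\|j\|<K$ is the set $\{n\ge m\colon N\le\|n-m\|<K^2N\}$. If $N\ge K^2\mu$, we write this set as the union of the blocks $\Delta_j(m,N/K^2)$ with $K\le\|j\|<K^2$. If $N<K^2\mu$, it is contained in $\Delta_0(m,K^4\mu)$. In both cases $\sum_{1\le\|j\|<K}W_j(m,N)\lesssim XN^{-\theta}$, and (a) follows.

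For $K=1$ we have $X\lesssim[w]$, as is seen by taking $m=0$ and $N=1$ in \eqref{def_w}. Thus $W_0(m,\mu)\lesssim[w]\mu^{-\theta}$. Since also $S(m,4^t\mu)\lesssim[w](4^t\mu)^{-\theta}$, the sum in (b) is at most a constant times
\[[w]\sum_{t\ge0\colon4^t\mu\le N}(4^t\mu)^{\gamma q/2-\theta}\lesssim[w]N^{\gamma q/2-\theta}.\qedhere\]
\end{proof}

The critical radius is $\rho(x)=(1+\|x\|^2/4)^{-1/6}$. It satisfies $|\rho(x)-\rho(y)|\le\|x-y\|$.

\begin{prop}\label{prop_local}
Let $\al$ be admissible. Let $a$ be supported in $Q(x,r)$, where $x\in\R^d$ and $r\le\rho(x)$, and let $\|a\|_{L^2}\le r^{d/2-d/p}$. If $a$ is an atom, or if $r=\rho(x)$, then
$$\sum_{n\in\N^d}w_n|\langle a,\vp_n\rangle|^q\lesssim[w]+\wcr .$$
\end{prop}

\begin{proof}
By the symmetry of the functions $\vp_n$ we may assume that $x\in[0,\infty)^d$. Put $m_i=\lfloor x_i^2/4\rfloor$, $\mu_i=\mu(m_i)$ and $N=r^{-2}$. Then $N\ge\mu(m)\ge\mu_i$. If $r=\rho(x)$, then also $N\le2\mu(m)$. Let
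$$B_n=\prod_{i=1}^dB(n_i,m_i),\qquad z_n=|\langle a,\vp_n\rangle|/B_n .$$

We sort the multi-indices according to how far they lie below $m$. For $h\in\N^d$ let $\mathcal N_h$ be the set of all $n$ such that, for each $i$, $h_i$ is the least element of $\N$ with $m_i-h_i\lceil\mu_i\rceil\le n_i$. Put $m^h_i=(m_i-h_i\lceil\mu_i\rceil)_+$, so that $n\ge m^h$ for $n\in\mathcal N_h$. If $h_i=0$, then $m^h_i=m_i$. If $h_i\ge1$ and $n\in\mathcal N_h$, then
\begin{equation}\label{below}
0\le n_i-m_i^h<\mu_i\le N,\qquad m_i-n_i>(h_i-1)\mu_i .
\end{equation}
It follows that $B_n\lesssim e^{-|h|}A(n,m^h)$ on $\mathcal N_h$, and so
\begin{equation}\label{classes}
\sum_nw_n|\langle a,\vp_n\rangle|^q\lesssim\sum_{h\in\N^d}e^{-q|h|}\sum_{n\in\mathcal N_h}w_nA(n,m^h)^qz_n^q .
\end{equation}
Moreover $\mu(m^h)^3\le\mu(m)^3\le\mu(m^h)^3+2|h|\mu(m)$, which gives
\begin{equation}\label{mu_h}
\mu(m^h)\le\mu(m)\le(1+|h|)\mu(m^h).
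\end{equation}
We fix $h$ and split the inner sum in \eqref{classes} according to the blocks $\Delta_j(m^h,N)$.

Consider first $j\ne0$. In each non-empty set $\mathcal N_h\cap\Delta_j(m^h,N)$ choose $n(j)$ maximizing $z_n$, and put $e_j=\vp_{n(j)}/B_{n(j)}$. Let $\chi(y)=\prod_i\chi_i(y_i)$, where $\chi_i$ is given by Lemma \ref{lm_orth} for $u=x_i$. Then
$$\Big|\int_{\R^d}\chi e_je_{j'}\Big|\lesssim r^d\prod_{i=1}^d(1+|j_i-j_i'|)^{-2}.$$
Indeed, if $h_i=0$, the $i$-th factor of the integral is estimated by Lemma \ref{lm_orth}. If $h_i\ge1$, then $j_i=j_i'=0$ by \eqref{below}, and Lemma \ref{lm_size} suffices. By Schur's test $\|\sum_jc_je_j\|^2_{L^2(Q(x,r))}\lesssim r^d\sum_j|c_j|^2$ for finite sums, and by duality
$$\sum_jz_{n(j)}^2\lesssim r^d\|a\|_{L^2}^2\le N^\beta .$$
Using H\"older's inequality if $q<2$, and $\ell^2\subset\ell^q$ if $q\ge2$, we see that these blocks contribute at most
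$$\sum_{j\ne0}W_j(m^h,N)z_{n(j)}^q\lesssim N^\theta\big\|\big(W_j(m^h,N)\big)_{j\ne0}\big\|_{\ell^s}\le[w].$$

Now let $n\in\mathcal N_h\cap\Delta_0(m^h,N)$. Put $\sigma_i=\sigma(n_i,m_i)$ and $\Lambda_n=\|n-m^h\|+\mu(m)$, so that $\sigma_i^2\le\Lambda_n\le2N$. Let $\gamma$ be the minimum of $M+1$ and of those $\kappa_i\notin\N$ for which $i$ is not critical. Admissibility gives $\gamma>\beta$. We claim that
\begin{equation}\label{low}
z_n\lesssim N^{\beta/2}(\Lambda_n/N)^{\gamma/2}+\sum_{i\text{ critical},\ m_i=0}(n_i+1)^{\beta/2}.
\end{equation}
Note that $\|a\|_{L^1}\lesssim N^{\beta/2}$. If $r=\rho(x)$, then $\Lambda_n\ge N/2$ and \eqref{low} follows from Lemma \ref{lm_size}. If $a$ is an atom, we apply Lemma \ref{lm_Taylor} in each variable, call the resulting exponents $\gamma_i$, and multiply the expansions. Since $\sigma_ir\le\sqrt2$ and $\gamma_i\le M+1$, on $Q(x,r)$ the function $\vp_n/B_n$ differs from a polynomial of total degree at most $M$ by $O(\sum_i(\sigma_ir)^{\gamma_i})$. Hence $z_n\lesssim N^{\beta/2}\sum_i(\sigma_ir)^{\gamma_i}$. We have $\gamma_i\ge\gamma$ unless $i$ is critical and $m_i=0$, in which case $\gamma_i=\beta$ and $\sigma_i^2=n_i+1$. This proves \eqref{low}.

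By \eqref{low}, \eqref{mu_h}, and Lemma \ref{lm_blocks}(b) applied at $m^h$, the block $j=0$ contributes at most a constant times $(1+|h|)^{\gamma q/2}[w]+\wcr$. Summation over $h$ in \eqref{classes} completes the proof.
\end{proof}

Next we prove the converse estimate. Let $C_0(w)$ be the supremum of $\sum_nw_n|\langle a,\vp_n\rangle|^q$ over the atoms whose cubes lie in $[0,\infty)^d$. It is defined for every $\al\in(-1,\infty)^d$, since $\vp_n\in L^2$.

\begin{prop}\label{prop_nec}
If $\al$ is admissible, then $[w]+\wcr\lesssim C_0(w)$. If $\al$ is not admissible, then $C_0(w)=\infty$ for every weight that is not identically zero.
\end{prop}

\begin{proof}
Let $\al$ be admissible. Fix $\delta\in(0,1)$ for which Lemma \ref{lm_test} holds for all $\al_i$, and put $K=\lceil1/\delta\rceil$. Let $m\in\N^d$, $N\ge\mu(m)$ and $r=\delta N^{-1/2}$. Let $g^i_j$ be the functions given by that lemma for $\al_i$ and $m_i$. Take a finitely supported sequence $b_j\ge0$, indexed by $\|j\|\ge K$, with $\sum b_j^2\le1$. If $q\ge2$ we take only sequences with one non-zero term. For $x\in\prod_iJ_{m_i}$ and signs $\ve_j=\pm1$ put
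$$f_{x,\ve}(y)=\sum_j\ve_jb_j\prod_{i=1}^dg^i_{j_i}(y_i-x_i).$$
This function is supported in $Q(x,r)\subset\R^d_+$. Its moments of order at most $M$ vanish, because each term has a factor with $j_i\ge1/\delta$. Therefore
$$\sum_nw_n|\langle f_{x,\ve},\vp_n\rangle|^q\le C_0(w)\big(r^{d/p-d/2}\|f_{x,\ve}\|_{L^2}\big)^q .$$
We average over the signs and over $x$. The mean of $\|f_{x,\ve}\|_{L^2}^2$ over the signs is $O(r^d)$. Hence the mean of the right-hand side is $O(C_0(w)r^{dq/p})$; for $q<2$ we use Jensen's inequality here. For any numbers $\zeta_j$ and any $j_0$, the mean of $|\sum_j\ve_j\zeta_j|^q$ is at least $|\zeta_{j_0}|^q/2$. On the left-hand side we use this for each $n$, with $j_0$ determined by $n\in\Delta_{j_0}(m,N)$, and then we apply Lemma \ref{lm_test} in each variable. The result is
$$r^{dq}\sum_jb_j^qW_j(m,N)\lesssim C_0(w)r^{dq/p}.$$
Since $r^{dq-dq/p}\simeq N^\theta$, taking the supremum over $(b_j)$, $m$ and $N$ gives $[w]_K\lesssim C_0(w)$. No $\vp_n$ is a polynomial on $[1,3]^d$, so $w_n\le C_nC_0(w)$ with $C_n$ independent of $w$. Now Lemma \ref{lm_blocks}(a) yields $[w]\lesssim C_0(w)$.

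For the remaining claims let $\al\in(-1,\infty)^d$ and suppose, say, that $\kappa_1\notin\N$ and $\kappa_1\le\beta$. Choose a bounded function $G$ supported in $[1,2]$, with vanishing moments of order at most $M$ and with $\int G(t)t^{\kappa_1}dt=1$. For $x_2,\ldots,x_d\ge1$ and $0<r<1$ let
$$a_r(y)=r^{-d/p}G(y_1/r)\prod_{i=2}^d\one_{[0,r]}(y_i-x_i).$$
This is a fixed multiple of an atom whose cube lies in $[0,\infty)^d$. With $F_k$ corresponding to $\al_1$, we have
$$\lim_{r\to0}r^{\beta-\kappa_1}\langle a_r,\vp_n\rangle=F_{n_1}(0)\prod_{i=2}^d\vp^{\al_i}_{n_i}(x_i).$$
If $\kappa_1<\beta$, then for a given $n$ we choose $x_i$ so that the limit is not zero, and we get $|\langle a_r,\vp_n\rangle|\to\infty$. This settles the non-admissible case. If $\al$ is admissible and $\kappa_1=\beta$, then $F_{n_1}(0)^q\simeq A(n_1,0)^q(n_1+1)^\theta$, and Fatou's lemma gives
$$\sum_nw_nA(n_1,0)^q(n_1+1)^\theta\prod_{i=2}^d|\vp^{\al_i}_{n_i}(x_i)|^q\lesssim C_0(w).$$
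Averaging over $x_i\in J_{m_i}$, $i\ge2$, and using Lemma \ref{lm_lower}, we obtain $\wcr\lesssim C_0(w)$.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{main_thm}
Let $d\ge1$, $\al\in(-1,\infty)^d$, $0<p\le1$, $p\le q<\infty$, and let $w$ be a weight.

\textup{(a)} If $\al$ is admissible, then the inequality
$$\sum_{n\in\N^d}w_n|\langle f,\vp_n^\al\rangle|^q\le C\|f\|^q_{H^p(\R^d_+)},\qquad f\in H^p(\R^d_+),$$
holds with a finite $C$ if and only if the quantities \eqref{def_w} and \eqref{def_wcr} are finite. The best constant satisfies $C\simeq[w]+\wcr$. The same is true with $H^p(\R^d)$ in place of $H^p(\R^d_+)$.

\textup{(b)} If $\al$ is not admissible, then the inequality fails already on atoms, unless $w\equiv0$.

In particular, for every $\al\in[-1/2,\infty)^d$,
$$\sup_{\|f\|_{H^1(\R^d_+)}\le1}\sum_nw_n|\langle f,\vp_n^\al\rangle|\simeq w_0+\sup_{\substack{m\in\N^d\\N\ge\mu(m)}}\bigg(\sum_{j\ne0}\Big(\sum_{n\in\Delta_j(m,N)}w_nA(n,m)\Big)^2\bigg)^{1/2}.$$
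\end{thm}

\begin{proof}
Part (b) and the lower bound in (a) follow from Proposition \ref{prop_nec}. It remains to prove the upper bound on $H^p(\R^d)$, and we may assume that $[w]+\wcr=1$. Put
$$T(f)=\Big(\sum_nw_n|\langle f,\vp_n\rangle|^q\Big)^{p/q}.$$
This functional is subadditive, since $p\le\min(1,q)$.

We show that $T(a)\lesssim1$ for every atom $a$. Let $Q(x,r)$ be its cube. If $r\le\rho(x)$, this is Proposition \ref{prop_local}. Let $r>\rho(x)$, so that $\rho\le2r$ on $Q(x,r)$. By compactness and Vitali's lemma there are finitely many points $y_l\in Q(x,r)$ such that the cubes $Q(y_l,\rho(y_l))$ cover $Q(x,r)$, while the cubes $Q(y_l,\rho(y_l)/3)$ have disjoint interiors. Then $\sum_l\rho(y_l)^d\lesssim r^d$. Write $a=\sum_lf_l$, where the $f_l$ are restrictions of $a$ to pairwise disjoint subsets of the cubes $Q(y_l,\rho(y_l))$. The second case of Proposition \ref{prop_local} and H\"older's inequality give
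$$T(a)\lesssim\sum_l\|f_l\|_{L^2}^p\,\rho(y_l)^{d(1-p/2)}\le\|a\|_{L^2}^p\Big(\sum_l\rho(y_l)^d\Big)^{1-p/2}\lesssim1 .$$

Finally, decompose $f\in H^p(\R^d)$ as in \eqref{atomic}. Each coefficient is a continuous functional on $H^p(\R^d)$, so $\langle f,\vp_n\rangle=\sum_i\lambda_i\langle a_i,\vp_n\rangle$. By Fatou's lemma and subadditivity,
\[T(f)\le\sum_i|\lambda_i|^pT(a_i)\lesssim\|f\|^p_{H^p(\R^d)}.\qedhere\]
\end{proof}

The Hermite functions on $\R^d$ satisfy $h_{2n+\eta}=\pm2^{-d/2}\vp_n^\al$, where $\eta\in\{0,1\}^d$ and $\al_i=\eta_i-1/2$. Here all $\kappa_i$ are integers, so we obtain the following.

\begin{cor}\label{cor_Hermite}
Let $0<p\le1$ and $p\le q<\infty$. The best constant in the inequality $\sum_nw_n|\langle f,h_n\rangle|^q\le C\|f\|^q_{H^p(\R^d)}$ is comparable to $\sum_{\eta\in\{0,1\}^d}\big[(w_{2n+\eta})_{n\in\N^d}\big]$.
\end{cor}

\begin{rem*}
The supremum over $m$ in \eqref{def_w} is essential. Let $d=p=q=1$, let $w_k=k^{1/4}/t$ for $k=4^t$, $t\ge1$, and let $w_k=0$ otherwise. Each block $\Delta_j(0,N)$, $j\ge1$, contains at most one power of $4$, so $\sum_{j\ge1}W_j(0,N)^2\le\sum_tt^{-2}$. But by Lemma \ref{lm_blocks}(b) with $N=\mu(m)$, finiteness of $[w]$ would imply $w_m=O(m^{1/12})$, which is false.
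\end{rem*}

\section{Particular weights}\label{S5}

The condition simplifies in several cases. It follows from \eqref{shells} that
\begin{equation}\label{simple}
[w]\simeq w_0+\sup_{m\in\N^d}\ \sup_{N\ge\mu(m)}N^\theta S(m,N)\qquad\text{if }p<1\text{ or }q\ge2 .
\end{equation}
Indeed, for $q\ge2$ we have $s=\infty$. For $p<1$ we bound the $\ell^s$ norm by the $\ell^1$ norm and sum the series $\sum_t4^{-t\theta}$. We shall also use the inequality
\begin{equation}\label{shift}
A(n,m)\le A(n-m,0),\qquad n\ge m .
\end{equation}

\begin{cor}\label{cor_mono}
Let $\al$ be admissible, with no critical index, and let $w_n$ be non-increasing in each $n_i$. Then \eqref{main_ineq} holds if and only if
$$X:=\sup_{N\ge1}N^\theta\sum_{N\le\|n\|<4N}w_n\prod_{i=1}^d(n_i+1)^{-q/4}<\infty .$$
\end{cor}

\begin{proof}
We have $X=\sup_NN^\theta S(0,N)\lesssim[w]$. Conversely, $W_j(m,N)\le W_j(0,N)$ by \eqref{shift} and monotonicity, so only $m=0$ matters. In view of \eqref{simple} we may assume that $p=1$ and $q<2$. Then $\theta=0$ and $s\ge2$.

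Suppose that $j_1=\|j\|\ge2$ and put $Y=j_1^2N$. Let $b_k$ be the sum of $w_nA(n,0)^q$ over all $n$ with $n_1=k$ and $n_2,\ldots,n_d<4Y$. The sequence $b_k$ is non-increasing, and
$$\sum_{Y/4\le k<Y}b_k\le S(0,Y/4)+S(0,Y)\le2X .$$
Hence $b_k\lesssim X/Y$ for $k\ge Y$. In $\Delta_j(0,N)$ the coordinate $n_1$ takes $O(j_1N)$ values, all of them at least $Y$. Thus $W_j(0,N)\lesssim X/\|j\|$, and this clearly holds for $\|j\|=1$ as well. By \eqref{shells},
\[\sum_{j\ne0}W_j(0,N)^s\lesssim\sum_{t\ge0}(2^{-t}X)^{s-1}S(0,4^tN)\lesssim X^s .\qedhere\]
\end{proof}

For $w_n=(|n|+1)^{-E}$, $E\ge0$, and $q<4$, the condition becomes $E\ge d+dq(2-3p)/(4p)$. This recovers the sharp exponents of \cite{P1,P2,P3}. If some index is critical, the inequality fails at this exponent, because the series in \eqref{def_wcr} diverges for $m=0$.

For $p=q=1$ and $\al\in[-1/2,\infty)^d$ the corollary also gives
$$\sum_{n\in\N^d}\frac{|\langle f,\vp_n^\al\rangle|}{(|n|+1)^{d\ve}\prod_{i=1}^d(n_i+1)^{3/4-\ve}}\le C_\ve\|f\|_{H^1(\R^d_+)},\qquad0<\ve\le3/4 .$$
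The weakest of these inequalities, with $\ve=3/4$, is \eqref{Plewa}. For $d\ge2$ one cannot take $\ve=0$, since then $S(0,N)\simeq(\log2N)^{d-1}$.

For weights depending only on $|n|$, monotonicity is not needed when $d\ge2$.

\begin{cor}\label{cor_radial}
Let $d\ge2$, $p=q=1$, $\al\in[-1/2,\infty)^d$ and $w_n=v_{|n|}$. The best constant in \eqref{main_ineq} is comparable to
$$X:=v_0+\sup_{Y\ge1}\sum_{Y\le k<2Y}k^{3d/4-1}v_k .$$
Consequently,
$$\sum_{t=0}^\infty\ \max_{2^t\le k<2^{t+1}}k^{1-3d/4}\sum_{|n|=k}|\langle f,\vp_n^\al\rangle|\lesssim\|f\|_{H^1(\R^d_+)}.$$
\end{cor}

\begin{proof}
For $k\ge1$ there are $\simeq k^{d-1}$ multi-indices with $|n|=k$, and $A(n,0)\gtrsim k^{-d/4}$ for each of them. Since $S(0,N)\lesssim[w]$, this gives $X\lesssim[w]$.

For $l\ge N\ge1$ let $\omega_j(l)$ be the sum of $A(n,0)$ over $n\in\Delta_j(0,N)$ with $|n|=l$. If $|n|=l$, then some coordinate of $n$ is at least $l/d$, and it is determined by the others. Summing over the others we get $\sum_j\omega_j(l)\lesssim l^{-1/4}l^{3(d-1)/4}=l^{3d/4-1}$. If $\omega_j(l)\ne0$, then $j_i^2N\le l$ for all $i$, so
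$$\sum_{k\in\Delta_{j_i}(0,N)}(k+1)^{-1/4}\lesssim(j_i+1)^{1/2}N^{3/4}\lesssim l^{3/4}(N/l)^{1/2}.$$
As $d\ge2$, the same summation gives $\omega_j(l)\lesssim l^{3d/4-1}(N/l)^{1/2}$. The two bounds yield $\|(\omega_j(l))_j\|_{\ell^2}\lesssim l^{3d/4-1}(N/l)^{1/4}$. By \eqref{shift} and Minkowski's inequality,
$$\big\|\big(W_j(m,N)\big)_{j\ne0}\big\|_{\ell^2}\lesssim\sum_{l\ge N}v_{|m|+l}\,(|m|+l)^{3d/4-1}(N/l)^{1/4}\lesssim X\sum_{t\ge0}2^{-t/4},$$
where we grouped the terms with $2^tN\le l<2^{t+1}N$. Thus $[w]\lesssim X$.

For the last claim fix $f$ and choose, for each $t$, one $k$ at which the maximum is attained. Put $v_k=k^{1-3d/4}$ for these $k$, and $v_k=0$ otherwise. Then $X\le2$.
\end{proof}

The weight in the remark after Corollary \ref{cor_Hermite} shows that Corollary \ref{cor_radial} fails for $d=1$. We finish with one-dimensional inequalities of Paley type.

\begin{cor}\label{cor_Paley}
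Let $d=p=1$, $q\ge2$ and $\al\ge-1/2$. Then \eqref{main_ineq} holds if and only if
$$\sup_{m\in\N}\ \sup_{N\ge(m+1)^{1/3}}N^{-q/4}\sum_{m\le k<m+N}w_k<\infty .$$
In particular,
$$\sum_{l=1}^\infty|\langle f,\vp^\al_{l^2}\rangle|^2+\sum_{l=1}^\infty l^{1/2}|\langle f,\vp^\al_{l^3}\rangle|^2\lesssim\|f\|^2_{H^1(\R_+)}.$$
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{main_thm} and Lemma \ref{lm_blocks}(b) with $\gamma=1/2$. It is sufficient by \eqref{simple}, since $S(m,N)\le N^{-q/4}\sum_{m\le k<m+4N}w_k$.

Now let $q=2$ and $N\ge(m+1)^{1/3}$. The interval $[m,m+N)$ contains $O(N^{1/2})$ squares. The sum of $l^{1/2}$ over the cubes $l^3$ in this interval is $O(N^{1/2})$ if $N\ge m$. If $N<m$, it is $O(m^{1/6}(1+Nm^{-2/3}))$, which is again $O(N^{1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Askey, S. Wainger, \emph{Mean convergence of expansions in Laguerre and Hermite series}, Amer. J. Math. 87 (1965), 695--708.

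\bibitem{CX} P. Chen, J. Xiao, \emph{Hardy's inequality for Hermite expansions revisited}, arXiv:2111.10619.

\bibitem{DS} P. L. Duren, A. L. Shields, \emph{Coefficient multipliers of $H^p$ and $B^p$ spaces}, Pacific J. Math. 32 (1970), 69--78.

\bibitem{Dz} J. Dziuba\'nski, \emph{Atomic decomposition of $H^p$ spaces associated with some Schr\"odinger operators}, Indiana Univ. Math. J. 47 (1998), 75--98.

\bibitem{GR} J. Garc\'ia-Cuerva, J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, Amsterdam, 1985.

\bibitem{Kanjin} Y. Kanjin, \emph{Hardy's inequalities for Hermite and Laguerre expansions}, Bull. London Math. Soc. 29 (1997), 331--337.

\bibitem{LS} Z. Li, Y. Shi, \emph{Multipliers of Hardy spaces associated with generalized Hermite expansions}, Constr. Approx. 39 (2014), 517--540.

\bibitem{LYS} Z. Li, Y. Yu, Y. Shi, \emph{The Hardy inequality for Hermite expansions}, J. Fourier Anal. Appl. 21 (2015), 267--280.

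\bibitem{Muck} B. Muckenhoupt, \emph{Mean convergence of Hermite and Laguerre series. II}, Trans. Amer. Math. Soc. 147 (1970), 433--460.

\bibitem{Oberlin} D. M. Oberlin, \emph{A multiplier theorem for $H^1(\R^n)$}, Proc. Amer. Math. Soc. 73 (1979), 83--87.

\bibitem{P1} P. Plewa, \emph{Hardy's inequality for Laguerre expansions of Hermite type}, J. Fourier Anal. Appl. 25 (2019); arXiv:1810.03859.

\bibitem{P2} P. Plewa, \emph{On Hardy's inequality for Hermite expansions}, Taiwanese J. Math. 24 (2020); arXiv:1901.05663.

\bibitem{P3} P. Plewa, \emph{Sharp Hardy's inequality for orthogonal expansions in $H^p$ spaces}, J. Fourier Anal. Appl. 30 (2024); arXiv:2005.06940.

\bibitem{RT} R. Radha, S. Thangavelu, \emph{Hardy's inequalities for Hermite and Laguerre expansions}, Proc. Amer. Math. Soc. 132 (2004), 3525--3536.

\bibitem{SL1} Y. Shi, Z. Li, \emph{Coefficient multipliers of $H^1$ into $\ell^q$ associated with Laguerre expansions}, J. Math. Soc. Japan 68 (2016), no.~2.

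\bibitem{SL2} Y. Shi, Z. Li, \emph{Coefficient multipliers in the Hardy space associated with Jacobi expansions}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem{SS} W. T. Sledd, D. A. Stegenga, \emph{An $H^1$ multiplier theorem}, Ark. Mat. 19 (1981), 265--270.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\end{thebibliography}

\end{document}
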